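\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[top=2.2cm,left=2.8cm,right=2.8cm,bottom=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\biggabs}[1]{\biggl\lvert#1\biggr\rvert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Localisation of Modified Needlets]{A Short Proof of the Localisation of Modified Needlets on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
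A short proof is given of the theorem of Bachmayr and Djurdjevac on the localisation of needlets adapted to an isotropic Gaussian random field on $\bbS^2$. The Legendre polynomials are written as weighted averages of the powers of a complex number of modulus one. Summation by parts then bounds any Legendre sum by the differences of its coefficients, with constant one for every order. The theorem follows from this inequality and the product rule for differences. No interpolation of the power spectrum, Poisson summation or estimate of a singular integral is needed.
\end{abstract}

\maketitle

\section{Introduction}

The law of a centred isotropic Gaussian random field $u$ on the sphere $\bbS^2$ is determined by its power spectrum $\sA=(A_\ell)_{\ell\in\N_0}$, the sequence of variances of its spherical harmonic coefficients. These coefficients are independent, but the harmonics have no spatial localisation. Bachmayr and Djurdjevac \cite{BD} obtained both properties in a single expansion
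\begin{equation}\label{expansion}
  u=\sum_{j=0}^\infty\sum_{k=1}^{n_j} y_{jk}\,\psi^\sA_{jk},\qquad y_{jk}\sim\mathcal N(0,1)\ \text{ i.i.d.}
\end{equation}
Their \emph{modified needlets} $\psi^\sA_{jk}$ are the images of the needlets of Narcowich, Petrushev and Ward \cite{NPW} under the square root of the covariance operator. The main theorem of \cite{BD} says that if the $r$-th differences of $\sqrt{A_\ell}$ are of order $\ell^{-(1+\beta+r)}$, then
\begin{equation}\label{introloc}
  \abs{\psi^\sA_{jk}(s)}\le \frac{C\,2^{-\beta j}}{1+\bigl(2^j d(s,\xi_{jk})\bigr)^r},\qquad s\in\bbS^2,
\end{equation}
where $\xi_{jk}$ is the centre of the needlet and $d(s,s')=\arccos(s\cdot s')$. This estimate underlies their results on random elliptic PDEs and on sampling.

Each $\psi^\sA_{jk}$ is a finite sum of Legendre polynomials $P_\ell$, and there are several established ways of proving decay for such sums. In \cite{NPW}, and for Jacobi polynomials in \cite{PX}, the Mehler--Dirichlet formula leads to a trigonometric sum. This sum is bounded by Poisson summation, after which a weakly singular integral remains to be estimated. The proof in \cite{BD} follows this route. As Poisson summation concerns functions of a real variable, it also requires an interpolant of $\sqrt{A_\ell}$ with decaying derivatives, which is obtained from the theory of cardinal splines.

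Other arguments work directly with differences of the coefficients. Brown and Dai \cite{BrD} sum by parts repeatedly, passing to a new family of Jacobi polynomials at each step, and then apply pointwise bounds for these polynomials; see also \cite[Sec.~2.6]{DX} and, for cutoff functions of limited smoothness, \cite{Mh,WLSW}. Mayeli \cite[Sec.~4]{Ma} uses the three-term recurrence to express multiplication by $1-\cos\theta$ as a second-order difference operator. This gives even orders of decay. In both methods, one has to control the iterates of a difference operator with variable coefficients.

In this note, we deduce \eqref{introloc} from the inequality
\begin{equation}\label{introineq}
  \Bigl(2\sin\frac\theta2\Bigr)^{n}\,\biggabs{\sum_{\ell\ge0} g_\ell P_\ell(\cos\theta)}\le\sum_{\ell\in\Z}\abs{\Delta^n g_\ell},\qquad n\in\N_0,\quad\theta\in[0,\pi],
\end{equation}
in which $\Delta$ is the ordinary forward difference. With $e^{\ii\ell\theta}$ in place of $P_\ell(\cos\theta)$, this is the familiar consequence of Abel summation. We show that it holds unchanged for Legendre polynomials, by a single identity that covers all $n\geq 1$ and $\theta>0$.

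The ingredients are classical. The integral representation that we use is the Mehler--Dirichlet formula after a change of variable, and the use of that formula to pass from trigonometric to Legendre sums goes back at least to Fej\'er \cite{F}. The simplification comes from summing by parts under the integral sign, in a variable for which the resulting integrand is bounded by inspection. Of the Legendre polynomials, we need only their generating function and the bound $\abs{P_\ell}\le1$.

Section~\ref{sec:needlets} fixes the notation. In Section~\ref{sec:loc}, we state the theorem, prove \eqref{introineq}, and derive the theorem from it.

\section{Legendre polynomials and modified needlets}\label{sec:needlets}

For $x\in[-1,1]$, the Legendre polynomials satisfy
\begin{equation}\label{legendre}
  \sum_{\ell=0}^\infty P_\ell(x)\,t^\ell=\frac1{\sqrt{1-2tx+t^2}}\quad\text{for }t\in(-1,1),\qquad\text{and}\qquad \abs{P_\ell(x)}\le1;
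\end{equation}
see \cite[Sec.~4.7, Sec.~7.21]{Sz}. For a sequence $(g_\ell)$, we write $\Delta g_\ell=g_{\ell+1}-g_\ell$ and denote by $\Delta^n$ the $n$-th iterate of $\Delta$.

The modified needlets are built from weighted points on the sphere and a cutoff function, on which we make the following assumptions.

\begin{assumption}\label{assweights}
For $j\in\N_0$ and $k=1,\ldots,n_j$, let $\xi_{jk}\in\bbS^2$ and $0<\lambda_{jk}\le c\,2^{-2j}$, where $c$ is independent of $j$ and $k$.
\end{assumption}

\begin{assumption}\label{asskappa}
Let $r\in\N$, and let $\kappa\in C^r(\R)$ vanish outside $[\frac12,2]$.
\end{assumption}

Given a nonnegative sequence $\sA$, one defines as in \cite[Sec.~3]{BD}
\begin{equation}\label{needlets}
  \psi^\sA_{jk}(s)=\frac{\sqrt{\lambda_{jk}}}{4\pi}\sum_{\ell=0}^\infty(2\ell+1)\,\kappa\bigl(2^{-j}(2\ell+1)\bigr)\sqrt{A_\ell}\,P_\ell(s\cdot\xi_{jk}).
\end{equation}

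\begin{remark}\label{rem:assumptions}
The hypotheses of \cite{BD} are stronger. There $r>2$, the points and weights form quadrature rules subject to exactness and mesh conditions, $\kappa$ satisfies a partition of unity condition, and $\sum_\ell(2\ell+1)A_\ell<\infty$. These requirements serve the expansion \eqref{expansion} and its applications. Of them, we retain only the consequence $A_\ell\to0$, so the theorem below contains the localisation theorem of \cite[Sec.~4]{BD}.
\end{remark}

\section{The localisation estimate}\label{sec:loc}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{assweights} and \ref{asskappa}, suppose that $A_\ell\to0$ and that $a_\ell:=\sqrt{A_\ell}$ satisfies
\begin{equation}\label{diffcond}
  \abs{\Delta^r a_\ell}\le c_r(1+\ell)^{-(1+\beta+r)},\qquad\ell\in\N_0,
\end{equation}
with $\beta,c_r>0$. Then there is a constant $C$, depending only on $r$, $\beta$, $c_r$, $c$ and $\kappa$, such that for all $j\in\N_0$, $k=1,\ldots,n_j$ and $s\in\bbS^2$,
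\begin{equation}\label{loc}
  \abs{\psi^\sA_{jk}(s)}\le\frac{C\,2^{-\beta j}}{1+(2^j\theta)^r},\qquad\theta:=d(s,\xi_{jk}).
\end{equation}
\end{theorem}

We first establish the inequality announced in the introduction.

\begin{lemma}\label{lem:legendre}
Let $(g_\ell)_{\ell\in\Z}$ be finitely supported, with $g_\ell=0$ for $\ell<0$. Then for all $n\in\N_0$ and $\theta\in[0,\pi]$,
\begin{equation}\label{ineq}
  \Bigl(2\sin\frac\theta2\Bigr)^{n}\,\biggabs{\sum_{\ell\ge0} g_\ell P_\ell(\cos\theta)}\le\sum_{\ell\in\Z}\abs{\Delta^n g_\ell}.
\end{equation}
\end{lemma}

\begin{proof}
The case $n=0$ follows from $\abs{P_\ell}\le1$, so we may assume $n\ge1$ and $\theta>0$. For $\tau\in[0,\pi]$, let
\[
  q=\sin\frac\theta2+\ii\cos\frac\theta2\,\cos\tau,\qquad z=-\frac{\bar q}{q}.
\]
Then
\begin{equation}\label{qz}
  \abs z=1,\qquad \sin\frac\theta2\le\abs q\le1,\qquad q\,(1-z)=q+\bar q=2\sin\frac\theta2 .
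\end{equation}
We claim that
\begin{equation}\label{representation}
  P_\ell(\cos\theta)=\frac1\pi\int_0^\pi\frac{z^\ell}{q}\dd\tau,\qquad\ell\in\N_0.
\end{equation}
To see this, recall the elementary integral
\[
  \frac1\pi\int_0^\pi\frac{\mathrm d\tau}{x+\ii y\cos\tau}
  =\frac2\pi\int_0^{\pi/2}\frac{x\dd\tau}{x^2+y^2\cos^2\tau}=\frac1{\sqrt{x^2+y^2}},\qquad x>0,\quad y\in\R.
\]
For $t\in(-1,1)$, we sum a uniformly convergent geometric series and apply this formula with $x=(1+t)\sin\frac\theta2$ and $y=(1-t)\cos\frac\theta2$, which gives
\[
  \sum_{\ell=0}^\infty\frac{t^\ell}\pi\int_0^\pi\frac{z^\ell}q\dd\tau
  =\frac1\pi\int_0^\pi\frac{\mathrm d\tau}{q+t\bar q}
  =\frac1{\sqrt{1-2t\cos\theta+t^2}} .
\]
Comparing coefficients with \eqref{legendre} proves \eqref{representation}.

A shift of the index shows that $(1-z)\sum_\ell g_\ell z^\ell=\sum_\ell (\Delta g_\ell)\,z^{\ell+1}$, with sums over $\Z$. Using this $n$ times, together with \eqref{representation} and the last identity in \eqref{qz}, we obtain
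\[
  \Bigl(2\sin\frac\theta2\Bigr)^{n}\sum_{\ell\ge0} g_\ell P_\ell(\cos\theta)
  =\frac1\pi\int_0^\pi q^{n-1}\sum_{\ell\in\Z}(\Delta^n g_\ell)\,z^{\ell+n}\dd\tau .
\]
Since $\abs q\le1$ and $\abs z=1$, this implies \eqref{ineq}.
\end{proof}

It remains to bound the differences of the coefficients in \eqref{needlets}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Throughout, $C$ denotes constants with the dependence stated in the theorem. We first note that
\begin{equation}\label{tails}
  \sum_{\ell\ge L}\abs{\Delta^i a_\ell}\le C(1+L)^{-(\beta+i)},\qquad L\in\N_0,\quad i=0,\ldots,r.
\end{equation}
For $i=r$, this follows by summing \eqref{diffcond}. If it holds for some $i\ge1$, then because $\Delta^{i-1}a_\ell\to0$, telescoping gives
$\abs{\Delta^{i-1}a_\ell}\le\sum_{m\ge\ell}\abs{\Delta^i a_m}\le C(1+\ell)^{-(\beta+i)}$.
As $\beta+i>1$, summing over $\ell\ge L$ yields \eqref{tails} for $i-1$.

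Now fix $j$. With $w(t)=t\,\kappa(t)$, and with $a_\ell:=0$ for $\ell<0$, set
\[
  f_\ell=2^j\,w\bigl(2^{-j}(2\ell+1)\bigr),\qquad g_\ell=f_\ell\,a_\ell,\qquad\ell\in\Z,
\]
so that $\psi^\sA_{jk}(s)=\frac1{4\pi}\sqrt{\lambda_{jk}}\sum_{\ell\geq 0} g_\ell P_\ell(\cos\theta)$. An $m$-th difference is an average of the $m$-th derivative, and $w\in C^r(\R)$ has compact support. Hence
\begin{equation}\label{fdiff}
  \abs{\Delta^m f_\ell}\le C\,2^{j(1-m)},\qquad\ell\in\Z,\quad m=0,\ldots,r.
\end{equation}
Moreover, $f_\ell=0$ for $\ell<L$, where $L$ is the least integer with $2L+1>2^{j-1}$. Note that $L\ge0$ and $1+L>2^{j-2}$.

For $n\le r$, the product rule for differences reads
\[
  \Delta^n g_\ell=\sum_{i=0}^n\binom ni\,(\Delta^{n-i}f_\ell)\,(\Delta^i a_{\ell+n-i}).
\]
The factor $\Delta^{n-i}f_\ell$ involves only $f_\ell,\ldots,f_{\ell+n-i}$, and thus vanishes unless $\ell+n-i\ge L$. Therefore, by \eqref{fdiff} and \eqref{tails},
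\[
  \sum_{\ell\in\Z}\abs{\Delta^n g_\ell}\le C\sum_{i=0}^n2^{j(1-n+i)}\,2^{-j(\beta+i)}\le C\,2^{j(1-\beta-n)} .
\]
Lemma \ref{lem:legendre}, combined with $\theta\le\pi\sin\frac\theta2$ and $\sqrt{\lambda_{jk}}\le\sqrt c\,2^{-j}$, now gives
\[
  (2^j\theta)^n\,\abs{\psi^\sA_{jk}(s)}\le C\,2^{-\beta j}.
\]
Adding the cases $n=0$ and $n=r$ proves \eqref{loc}.
\end{proof}

\begin{remark}
Condition \eqref{diffcond} enters only through the case $i=r$ of \eqref{tails}. Theorem~\ref{thm:main} therefore remains true under the weaker hypothesis
\[
  \sum_{\ell\ge L}\abs{\Delta^r a_\ell}\le c_r(1+L)^{-(\beta+r)},\qquad L\in\N_0 .
\]
This is a discrete counterpart of the $L_1$ condition mentioned at the end of \cite[Sec.~4]{BD}, where it is said to call for a considerably more technical argument.
\end{remark}

\begin{remark}
The constant in \eqref{ineq} is optimal for every $n$: if $\theta=\pi$ and $g_\ell=\delta_{\ell,0}$, both sides equal $2^n$.
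\end{remark}

\begin{remark}
For $0<\theta<\pi$, writing $z=e^{\ii\varphi}$ amounts to the substitution $\cot\frac\varphi2=\cot\frac\theta2\,\cos\tau$. It turns \eqref{representation} into the Mehler--Dirichlet formula \cite[Sec.~4.8]{Sz},
\[
  P_\ell(\cos\theta)=\frac{\sqrt2}\pi\int_\theta^\pi\frac{\sin\bigl((\ell+\frac12)\varphi\bigr)}{\sqrt{\cos\theta-\cos\varphi}}\dd\varphi,
\]
which is the starting point of \cite{NPW} and \cite{BD}. In the variable $\tau$, the singularity is absent and the weight is $1/q$. The first summation by parts cancels this weight exactly, and each further one contributes a factor $q$ of modulus at most one. This is why no integral has to be estimated.
\end{remark}

\end{document}
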